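\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Heights and conjugator length]{Heights of rational points and conjugator length in 2-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the conjugator length functions of 2-step nilpotent groups in terms of heights of rational points and Diophantine approximation. The characterisation is complete for nonsingular groups, and for arbitrary groups it is complete from $n^3$ upwards. It follows that $n^\alpha(\log n)^\beta$ is such a function whenever $\alpha$ is real algebraic, $\beta$ is rational, and the growth is at least quadratic. We also find infinitely many lattices in one nilpotent Lie group with pairwise inequivalent conjugator length functions, and we prove that having quadratic conjugator length is undecidable among 2-step nilpotent groups.

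\smallskip
\noindent\textbf{2020 Mathematics Subject Classification: 20F65, 20F10, 20F18, 11G50}\\
\emph{Key words and phrases:} nilpotent groups, conjugator length, heights, elliptic curves
\end{abstract}

\maketitle

\section{Introduction}

This article asks which functions measure the difficulty of finding conjugators in finitely generated 2-step nilpotent groups. For conjugate elements $u,v$ of a group with a fixed finite generating set, let $\CL(u,v)$ be the least word length of a $w$ with $uw=wv$. The \emph{conjugator length function} $\CL(n)$ is the largest value of $\CL(u,v)$ over conjugate pairs of total length at most $n$. We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+C$ for some constant $C$ and all $n$, and $f\simeq g$ if $f\preceq g\preceq f$. Changing the generating set preserves $\CL$ up to $\simeq$.

Bridson and Riley \cite{BR1} constructed 2-step nilpotent groups with $\CL(n)\simeq n^d$ for each integer $d\ge2$. Der\'e and Vandermeersch \cite{DV} extended this to rational $d\ge 2$. We will show that the exponent need not be rational, and that the function need not be a power.

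\begin{thm}\label{t:alg}
Let $\alpha\ge2$ be a real algebraic number and let $\beta\in\Q$, with $\beta\ge0$ if $\alpha=2$. There is a finitely generated torsion-free 2-step nilpotent group with
$$\CL(n)\ \simeq\ n^\alpha(\log n)^\beta .$$
\end{thm}

These examples come from a general characterisation, which needs some definitions. The \emph{height} $H(p)$ of $p\in\PP^k(\Q)$ is the Euclidean norm of a primitive integer vector representing $p$. \emph{Semialgebraic} will always mean semialgebraic over $\Q$. Given a semialgebraic set $Y\subseteq\PP^{k_1}\times\dots\times\PP^{k_r}$, integers $e_i$, and positive integers $d_i$ (the \emph{weights}), we call
\begin{equation}\label{e:profile}
f(n)\ =\ \max\Big\{\,\prod_i H(p_i)^{e_i}\ \Big|\ (p_1,\dots,p_r)\in Y(\Q),\ H(p_i)\le n^{d_i}\text{ for all }i\,\Big\}
\end{equation}
a \emph{height profile}; here $\max\emptyset=0$. Given a semialgebraic function $R\colon\R^k\smallsetminus0\to[0,\infty)$ with $R(\lambda x)=R(x)/|\lambda|$ for all $\lambda\ne0$, we call
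$$\psi(n)\ =\ \max\{R(x)\mid x\in\Z^k,\ 0<|x|\le n\}$$
an \emph{approximation profile}. A typical example has $R(p,q)=1/|q\theta-p|$ wherever this is defined, with $\theta$ algebraic. Finally, a finitely generated torsion-free group of class exactly $2$ is \emph{nonsingular} if its real Mal'cev Lie algebra $\mathfrak g$ satisfies $[x,\mathfrak g]=[\mathfrak g,\mathfrak g]$ for all $x\notin[\mathfrak g,\mathfrak g]$.

\begin{thm}\label{t:char}
Let $f$ range over height profiles and $\psi$ over approximation profiles.
\begin{enumerate}
\item[(i)] Every finitely generated 2-step nilpotent group that is not virtually abelian has $\CL(n)\simeq f(n)+n^2\psi(n)$ for some $f$ and $\psi$.
\item[(ii)] Up to $\simeq$, the conjugator length functions of nonsingular groups are exactly the functions $n^2+f(n)$.
\item[(iii)] Every function $f(n)+n^2\psi(n)$ that is $\succeq n^3$ is equivalent to the conjugator length function of a finitely generated torsion-free 2-step nilpotent group.
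\end{enumerate}
\end{thm}

The construction behind Theorem~\ref{t:char} has two further consequences.

\begin{thm}\label{t:lattices}
There is a simply connected 2-step nilpotent Lie group containing infinitely many lattices whose conjugator length functions are pairwise inequivalent.
\end{thm}

\begin{thm}\label{t:undec}
No algorithm decides, given a finite presentation of a torsion-free 2-step nilpotent group, whether that group has $\CL(n)\simeq n^2$.
\end{thm}

Here is how these results relate to earlier work; \cite{BRS} surveys the subject. Polynomial upper bounds for nilpotent groups go back to \cite{JOR,MMNV}, and \cite{BR1} gives the sharp bound $n^{m+1}$ for central extensions of abelian groups by a group of rank $m$. Our starting point, the translation of conjugacy into linear Diophantine systems, is that of \cite{BR1}. The closest work to ours is \cite{DV}, where rational exponents are obtained from units in number fields. That paper also finds $m$ growth types among the lattices in the $m$-th power of the real Heisenberg group, and it relates conjugator length to rational approximation of cubic irrationals. It asks whether some nilpotent group has a conjugator length function inequivalent to every power, and whether a real nilpotent Lie algebra can have infinitely many rational forms with inequivalent conjugator length functions. Theorems~\ref{t:alg} and~\ref{t:lattices} answer both questions affirmatively. For finitely presented groups that are not required to be nilpotent, Gillis and Wagner \cite{GW} have already realised a much larger set of exponents.

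We borrow several ideas from elsewhere. Brackets defined by Clifford modules are due to Kaplan \cite{Kap}. Garcia-Fritz, Pasten and Vidaux \cite{GPV} simulate integer arithmetic by comparing heights on an elliptic curve of rank one; we need a version that tolerates errors. The congruence \eqref{e:cong} is of the kind used by Poonen \cite{Poo}. The use of products of elliptic curves to produce irrational asymptotic invariants goes back to Cutkosky \cite{Cut}.

Two things are left open. We do not characterise the functions that are not $\succeq n^3$ and arise from singular groups. And although Theorem~\ref{t:char} converts the determination of all exponents into a problem of Diophantine geometry, we have not been able to decide whether a transcendental exponent occurs.

\section{Conjugacy, singular values and successive minima}\label{s:formula}

We write $|\cdot|$ for Euclidean and operator norms, and $h=\log H$. Note that $h(p\otimes q)=h(p)+h(q)$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on the fixed data, never on $n$ or on the vectors and points that vary.

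For a real matrix $M$, let $\tau(M)$ be the least constant such that every $b$ in the image of $M$ has a real preimage of norm at most $\tau(M)|b|$. For an integer matrix $M$, let $\rho(M)$ be the least $r\ge0$ such that the real kernel of $M$ is spanned by integer vectors of norm at most $r$. The covering radius of the lattice of integer vectors in that kernel is $\asymp\rho(M)$. So if $Mx=b$ has an integer solution, we can translate it close to the shortest real solution and get an integer solution with
\begin{equation}\label{e:small}
|x|\ \ll\ \tau(M)|b|+\rho(M).
\end{equation}

Conjugator length is a commensurability invariant of finitely generated nilpotent groups \cite[Theorem~2.1]{DV}, so we may take $G$ to be torsion-free of class exactly $2$. Let $Z$ be the isolator of $[G,G]$, which is central, and let $V=G/Z$. Fix bases for these free abelian groups. The commutator induces an alternating bilinear map $\omega\colon V\times V\to Z$, and we put $\omega_g=\omega(g,\cdot)$. The group is nonsingular exactly when $\omega_g$ is onto $Z\otimes\R$ for every non-zero $g\in V\otimes\R$.

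\begin{prop}\label{p:formula}
$\displaystyle \CL(n)\ \simeq\ \max_{g\in V,\ |g|\le n}\big(\rho(\omega_g)+n^2\tau(\omega_g)\big).$
\end{prop}

\begin{proof}
The shortest lift of $x\in V$ to $G$ has word length $\asymp|x|$, and $b\in Z$ has word length $\asymp|b|^{1/2}$. If $u$ has image $g$ in $V$, then $w$ conjugates $u$ to $ub$ if and only if the image $x$ of $w$ satisfies $\omega_gx=b$. Hence $\CL(n)$ is equivalent to the largest norm of a shortest integer solution of $\omega_gx=b$, taken over solvable systems with $|g|\le n$ and $|b|\le n^2$. The upper bound now follows from \eqref{e:small}.

For the lower bound we use a rounding argument, as in \cite[\S2.1]{DV}. Choose a real vector $x_0\perp\ker\omega_g$ with $|x_0|=n^2\tau(\omega_g)$ and $|\omega_gx_0|\le n^2$. Choose $y_0$ in the real kernel at distance $\gg\rho(\omega_g)$ from all of its integer vectors. Round $x_0+y_0$ to an integer vector $x$. Then $b=\omega_gx$ has $|b|\ll n^2$. Every integer solution for this $b$ is $x+y$ with $y$ an integer vector in the kernel, and
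$$|x+y|\ \ge\ |x_0+y_0+y|-O(1)\ \ge\ \max\{|x_0|,|y_0+y|\}-O(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}(i), and of necessity in (ii)]
The function $g\mapsto\tau(\omega_g)$ is semialgebraic and homogeneous of degree $-1$, so it defines an approximation profile. This profile is not identically zero. If $G$ is nonsingular then $\tau(\omega_g)\asymp1/|g|$ by compactness, so the profile is bounded.

It remains to treat $\rho$. For a rational subspace $L$, let $H(L)$ be the covolume of its integer lattice, which is the height of its Pl\"ucker point in $\PP(\bigwedge^*V)$. For $g\neq0$ and $L=\ker\omega_g$ we have
$$\rho(\omega_g)\ \asymp\ \max_W H(L)/H(W),$$
where $W$ runs over the rational hyperplanes of $L$. Indeed, $H(L)/H(W)$ is the least distance from $W$ of an integer vector of $L\smallsetminus W$, so it is at most $\rho(\omega_g)$. For the reverse estimate, let $W$ be spanned by vectors attaining all but the last successive minimum of $L$ and apply Minkowski's second theorem.

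If $Z$ has rank $m$ then $H(L)=H(L^\perp)\ll|g|^m$, and the best $W$ has $H(W)\ll H(L)$. So $\max_{|g|\le n}\rho(\omega_g)$ is equivalent to the height profile of the set of triples $(g,L,W)$, with exponents $0,1,-1$ and weights $1,m+1,m+1$.
\end{proof}

\section{The groups $G_F$}\label{s:groups}

Let $F(u)$ be an $m\times r$ matrix whose entries are integer forms of a common degree $e\ge2$ in $u=(u_1,\dots,u_N)$, where $N\ge2$. Put
$$\rho_F(n)=\max_u\rho(F(u)),\qquad \tau_F(n)=\max_u|u|^{e-1}\tau(F(u)),$$
where $u$ runs over the non-zero integer vectors of norm at most $n$. Both maxima are attained at primitive vectors. We will build a group that detects these two functions.

\begin{prop}\label{p:GF}
There is a finitely generated torsion-free 2-step nilpotent group $G_F$ with
$$n^2+\rho_F(n)+n^2\tau_F(n)\ \preceq\ \CL(n)\ \preceq\ n^3+\rho_F(n)+n^2\tau_F(n).$$
If $F(u)$ has rank $m$ for every real $u\ne0$, then $G_F$ is nonsingular and $\CL(n)\simeq n^2+\rho_F(n)$.
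\end{prop}

We first replace $F$ by a matrix of linear forms, and then make that matrix part of an alternating map.

Let $\cP_k$ be the lattice of integer forms of degree $k$ in $\xi_1,\dots,\xi_N$, with its monomial basis. Let $\ev_u\colon\cP_k\to\Z$ be evaluation at $u$. For $k\ge1$ define
$$\kappa_u\colon{\textstyle\bigwedge^2}\cP_1\otimes\cP_{k-1}\to\cP_k,\qquad (\ell\wedge\ell')\otimes q\ \mapsto\ (\ell(u)\ell'-\ell'(u)\ell)\,q.$$
We use the same symbols for these maps applied coordinatewise to $m$-tuples.

\begin{lemma}\label{l:koszul}
The map $\ev_u$ is onto and its kernel is the image of $\kappa_u$. This holds over $\Z$ when $u$ is primitive, and over $\R$ for every real $u\ne0$. Moreover $\tau(\ev_u)\asymp|u|^{-k}$ and $\tau(\kappa_u)\asymp|u|^{-1}$, and for integer $u\ne0$ we have $\rho(\ev_u),\rho(\kappa_u)\ll|u|$.
\end{lemma}

\begin{proof}
For the first assertion, change coordinates so that $u=(1,0,\dots,0)$. The estimates for $\tau$ follow from homogeneity and compactness, because the ranks are constant. The columns of $\kappa_u$ span $\ker\ev_u$, so $\rho(\ev_u)\ll|u|$.

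Let $\iota$ be contraction with $u$, and let $L$ be the space of linear forms vanishing at $u$. Over $\R$, the map $\kappa_u$ is $\iota\otimes1$, which is onto $L\otimes\cP_{k-1}$, followed by multiplication. By exactness of the Koszul complexes, the kernel of $\iota$ on $\bigwedge^2\cP_1$ is $\iota\bigwedge^3\cP_1$, and the kernel of multiplication is spanned by the elements $\ell\otimes\ell'q-\ell'\otimes\ell q$ with $\ell,\ell'\in L$ and $q\in\cP_{k-2}$. So $\ker\kappa_u$ is spanned by the elements
$$\iota\theta\otimes q\qquad\text{and}\qquad \eta\otimes(\iota\eta')q-\eta'\otimes(\iota\eta)q,$$
where $\theta\in\bigwedge^3\cP_1$, $\eta,\eta'\in\bigwedge^2\cP_1$ and the forms $q$ run over fixed bases. These elements are linear in $u$.
\end{proof}

In each monomial of $F(u)$, replace all but one of the factors $u_i$ by the corresponding $\xi_i$. The result $\widetilde F(u)$ has entries in $\cP_{e-1}$, is linear in $u$, and satisfies $\ev_u\widetilde F(u)=F(u)$. Define
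$$X=\big({\textstyle\bigwedge^2}\cP_1\otimes\cP_{e-2}\big)^m\oplus\Z^r,\qquad Z=(\cP_{e-1})^m,$$
$$M(u)\colon X\to Z,\qquad M(u)(y,x)=\kappa_uy+\widetilde F(u)x .$$

\begin{lemma}\label{l:linear}
For real $u\ne0$, the map $M(u)$ is onto if and only if $F(u)$ is. For primitive integer $u$,
\begin{gather*}
\rho(F(u))\ \le\ \rho(M(u))\ \ll\ \rho(F(u))+|u|,\\
|u|^{e-1}\tau(F(u))\ \ll\ \tau(M(u))\ \ll\ |u|^{e-1}\tau(F(u))+|u|^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:koszul}, $x$ extends to a solution of $M(u)(y,x)=b$ if and only if $F(u)x=\ev_ub$. This gives the first assertion and the first inequality. If $|u|=1$, the real extension can be chosen with $|y|\ll|b|+|x|$, and every value of $\ev_u$ has a preimage of comparable norm. So $\tau(F(u))\ll\tau(M(u))\ll\tau(F(u))+1$ on the unit sphere, and the estimates for $\tau$ follow by scaling. If $u$ is primitive and $x\in\ker F(u)$ is integral, then \eqref{e:small} gives an integral extension with $|y|\ll|x|+|u|$. These extensions and $\ker\kappa_u$ span $\ker M(u)$.
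\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:GF}]
Let $z_1,\dots,z_\mu$ be the monomial basis of $Z$. Fix positive definite diagonal integer forms on $X$ and on the dual of $Z$, and let $q_1,\dots,q_\mu$ be the coefficients of the latter. The standard forms will do everywhere except in Section~\ref{s:lattices}.

Let $S$ be the Clifford algebra over $\Z$ with anticommuting generators $J_1,\dots,J_\mu$ satisfying $J_l^2=-q_l$. Declare its ordered monomials $J_I$ to be orthogonal, with $\langle J_I,J_I\rangle=\prod_{l\in I}q_l$. Left multiplication by $J_l$ is then skew-adjoint. So for the product inner product on $X\otimes S$ we have $\langle J_jx,J_lx\rangle=\delta_{jl}q_l\langle x,x\rangle$.

Let $V=(\Z^N\otimes S)\oplus(X\otimes S)$. Define a bilinear map $B$ by $B(u\otimes s,x\otimes s')=\langle s,s'\rangle M(u)x$, and an alternating map $\omega\colon V\times V\to Z$ by
$$\omega\big((u,x),(u',x')\big)\ =\ B(u,x')-B(u',x)+\sum_l\langle J_lx,x'\rangle z_l .$$
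Choose a bilinear $\omega^+\colon V\times V\to Z$ with $\omega(g,g')=\omega^+(g,g')-\omega^+(g',g)$. The group $G_F$ is $V\times Z$ with the product
$$(g,z)(g',z')=(g+g',\,z+z'+\omega^+(g,g')).$$
Its commutator map is $\omega$. Case~1 below shows that $Z$ is the isolator of the commutator subgroup, so Proposition~\ref{p:formula} applies.

Suppose that $\omega_gA=cI$ for some integer $c\neq0$ and some integer matrix $A$ with $|A|\ll|g|$. Then $\omega_g$ is onto over $\R$, its kernel is spanned by the columns of $cI-A\omega_g$, and
\begin{equation}\label{e:slack}
\rho(\omega_g)\ll|g|^2,\qquad\tau(\omega_g)\ll|g|.
\end{equation}
We now consider the three possibilities for a non-zero $g=(u,x)\in V$. Write $u=\sum_Iu_I\otimes J_I$.

\emph{Case 1: $x\ne0$.} Skew-adjointness gives $B(u,J_lx)+B(J_lu,x)=0$. Hence $\omega_g(-J_lu,J_lx)=q_l\langle x,x\rangle z_l$ for every $l$, and \eqref{e:slack} holds.

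\emph{Case 2: $x=0$ and two of the $u_I$, say $v$ and $v'$, are linearly independent.} The columns of $\omega_g$ include fixed non-zero multiples of those of $\kappa_v$ and $\kappa_{v'}$. Choose $i,j$ with $c=v_iv'_j-v_jv'_i\ne0$. For every $l$,
$$c\,\xi_l\ =\ v'_j(v_i\xi_l-v_l\xi_i)+v_l(v'_j\xi_i-v'_i\xi_j)+v'_i(v_l\xi_j-v_j\xi_l).$$
Multiplying by monomials, we express $c$ times each basis vector of $Z$ as a combination of columns of $\kappa_v$ and $\kappa_{v'}$ with coefficients $\ll|g|$. So \eqref{e:slack} holds again.

\emph{Case 3: $x=0$ and $u=v\otimes s$ with $v$ primitive.} Now $\omega_g(u',x')=M(v)\pi x'$, where $\pi\colon X\otimes S\to X$ is contraction with $s$. The kernel of $\pi$ is spanned by integer vectors of norm $\ll|s|$, and on some summand $X\otimes J_I$ the map $\pi$ is multiplication by a non-zero integer. Therefore
$$\rho(\omega_g)\ll\rho(M(v))+|s|,\qquad\tau(\omega_g)\ll\tau(M(v)).$$
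When $s=1$, the matrix $\omega_g$ is $M(v)$ with zero columns adjoined.

The two bounds on $\CL(n)$ now follow from Proposition~\ref{p:formula} and Lemma~\ref{l:linear}. If $F(v)$ has rank $m$ for all real $v\ne0$, then the same three cases, read over $\R$, show that $G_F$ is nonsingular. Then $\tau(\omega_g)\ll1$ for all integer $g$, and so $\CL(n)\simeq n^2+\rho_F(n)$.
\end{proof}

\section{Encoding rational points}\label{s:encode}

To finish the proof of Theorem~\ref{t:char} we must choose $F$ suitably. The following lemma describes $Y(\Q)$ by quadratic equations without losing control of heights. Keeping the degree down to $2$ is what will allow us to reach all the way down to $n^2$.

\begin{lemma}\label{l:quadrics}
Given $Y$ and weights $d_i$ as in \eqref{e:profile}, there are integer quadratic forms $Q_1,\dots,Q_s$ with common zero set $\cC\subseteq\R^N$, and vectors $\pi_i$ of integer forms of degree $d_i$, such that:
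\begin{enumerate}
\item[(a)] no $\pi_i$ vanishes on $\cC\smallsetminus0$;
\item[(b)] for each non-zero integer $u\in\cC$, the tuple $(\pi_1(u),\dots,\pi_r(u))$ represents a point $p\in Y(\Q)$, which therefore has $H(p_i)\ll|u|^{d_i}$;
\item[(c)] each $p\in Y(\Q)$ with $H(p_i)\le n^{d_i}$ for all $i$ arises in this way from a primitive $u\in\cC$ with $|u|\asymp n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $n$ and $p$ as in (c). Call a number \emph{$k$-tame} if it lies in $n^{-k}\Z$ and is $O(1)$, and \emph{tame} if it is $k$-tame for some $k$ independent of $n$ and $p$. Sums and products of tame numbers are tame. By Lagrange's theorem, a non-negative tame number is a sum of four squares of tame numbers. We write $\square$ for a sum of four squares of new variables. Represent $p_i$ by a vector $v_i$ with $d_i$-tame coordinates and $1\le|v_i|\le2$.

Membership of $Y$ is a disjunction of conjunctions of conditions $\Theta\ge0$ and $\Theta\ne0$, where the $\Theta$ are integer polynomials in the $v_i$. Replace $\Theta\ge0$ by $\Theta=\square$. Replace $\Theta\ne0$ by
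$$\Theta w=x^2-2y^2,\qquad y^2=1+\square .$$
Over $\Q$ these equations imply $\Theta\ne0$. Conversely, if $\Theta\ne0$ is tame, put $y_0=\lceil1/|\Theta|\rceil$ and $x_0=\lfloor\sqrt2y_0\rfloor$. Then $x=\Theta x_0$, $y=\Theta y_0$ and $w=\Theta(x_0^2-2y_0^2)$ are tame and give a solution.

Combine conjunctions by sums of squares and disjunctions by products. Add the equations $|v_i|^2=1+\square$, and introduce a variable for each monomial needed to reduce all degrees to at most $2$. In the resulting system every real solution has all $v_i\ne0$, every rational solution gives a point of $Y(\Q)$, and our point $p$ comes from a tame solution.

Next we arrange that all variables can be taken $1$-tame. Introduce a variable $\epsilon$, with intended value $1/n$. By expansion in base $n$, each $k$-tame number equals $\sum_{j<k}\delta_j\epsilon^j$ for some $1$-tame $\delta_j$. Substitute such an expression for every variable, with new variables $\delta_j$, taking $k=d_i$ for the coordinates of $v_i$. Each equation becomes $A(\epsilon)=0$, where the coefficients of the polynomial $A(t)$ have degree at most $2$ in the $\delta$'s. Replace it by the equations that compare coefficients in
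$$A(t)=(t-\epsilon)A_1(t),$$
the coefficients of $A_1$ being new variables. These equations have degree at most $2$ and imply $A(\epsilon)=0$. In the intended solution $n^2A\in\Z[t]$ has the root $1/n$, so it is divisible by $nt-1$ in $\Z[t]$ by Gauss's lemma. Thus $nA_1\in\Z[t]$. The coefficients of $A_1$ are bounded, by long division, and so they are $1$-tame.

Finally, add the equation saying that the sum of the squares of all the variables, plus $\square$, equals $c^2$, for a large fixed integer $c$. This too has a $1$-tame solution. Homogenise to degree $2$ with a variable $u_0$, and let $\pi_i$ be the homogenisation of $v_i$ to degree $d_i$. On $\cC$ we have $|u|^2=(c^2+1)u_0^2$, so $u_0\ne0$ on $\cC\smallsetminus0$. This gives (a) and (b). For (c), multiply the intended solution by $u_0=n$. The resulting integer vector is primitive because it has the coordinate $n\epsilon=1$.
\end{proof}

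\begin{lemma}\label{l:cut}
Let $Q_1,\dots,Q_s$ be integer quadratic forms with common zero set $\cC$. Let $F_0$ be a matrix of integer forms of degree $e\ge3$ with $m$ rows, and set
$$F(u)=\big[\,F_0(u)\ \big|\ Q_1(u)\ev_u\ \big|\ \cdots\ \big|\ Q_s(u)\ev_u\,\big],$$
where $\ev_u\colon(\cP_{e-2})^m\to\Z^m$. On $\cC$, the matrix $F$ is $F_0$ with zero columns adjoined. Off $\cC$ it has rank $m$, and for integer $u\notin\cC$ we have $\rho(F(u))\ll|u|^2$ and $|u|^{e-1}\tau(F(u))\ll|u|$.
\end{lemma}

\begin{proof}
Suppose $Q_j(u)\ne0$, and let $\iota$ be the inclusion of the corresponding block of the domain, so that $F(u)\iota=Q_j(u)\ev_u$. This gives the rank and the bound on $\tau$. We can write $F(u)=\ev_uF'(u)$, where the entries of $F'$ are quadratic forms. The columns of $Q_j(u)I-\iota F'(u)$ lie in $\ker F(u)$ and have norm $\ll|u|^2$. Together with $\iota(\ker\ev_u)$ they span this kernel, because $F(u)x=0$ implies $F'(u)x\in\ker\ev_u$. Now apply Lemma~\ref{l:koszul}.
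\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:char}(ii)]
Let $f$ be as in \eqref{e:profile}. Put $p_\pm=\bigotimes_{\pm e_i>0}p_i^{\otimes|e_i|}$, so that the quantity being maximised is $H(p_+)/H(p_-)$. Let
$$K=1+\sum_{e_i<0}|e_i|d_i,\qquad D=K+\sum_{e_i>0}e_id_i .$$
Enlarge $Y$ by three coordinates: an arbitrary $\eta\in\PP^1$, the point $p_-\otimes\eta$, and the point $p_+\otimes\eta$. Give them weights $K$, $K$ and $D$, and apply Lemma~\ref{l:quadrics}. Let $\varphi(u)$ be the vector of forms of degree $D$ that represents $p_+\otimes\eta$, and let $m$ be its number of coordinates. Define
$$F_0(u)(x,x')\ =\ |\varphi(u)|^2\ev_u(x)-\varphi(u)\ev_u(x')$$
for $x\in(\cP_K)^m$ and $x'\in\cP_{K+D}$. Its entries have degree $2D+K$. Form $F$ as in Lemma~\ref{l:cut}. By (a), $F(u)$ has rank $m$ for every real $u\ne0$, so $G_F$ is nonsingular with $\CL(n)\simeq n^2+\rho_F(n)$. Vectors outside $\cC$ contribute only $O(n^2)$ to $\rho_F(n)$.

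Let $u\in\cC$ be primitive, and let $\varphi_0$ be a primitive integer vector proportional to $\varphi(u)$. The kernel of $F_0(u)$ contains the hyperplane $\{\ev_ux=0,\ \ev_ux'=0\}$, which is spanned by integer vectors of norm $\ll|u|$. For an integer kernel vector outside this hyperplane, $\ev_ux$ is a non-zero multiple of $\varphi_0$, so $|x|\gg|\varphi_0|/|u|^K$. On the other hand, Lemma~\ref{l:koszul} and \eqref{e:small} let us solve $\ev_ux=\varphi_0$ and $\ev_ux'=\langle\varphi_0,\varphi(u)\rangle$ in integers with $|x|,|x'|\ll|\varphi_0|/|u|^K+|u|$, and this gives such a kernel vector. Hence
\begin{equation}\label{e:gain}
\rho(F(u))+|u|\ \asymp\ \frac{H(p_+)H(\eta)}{|u|^K}+|u| .
\end{equation}
By (b) we have $H(p_-)H(\eta)\ll|u|^K$. So the fraction in \eqref{e:gain} is $\ll H(p_+)/H(p_-)$, which is at most $f(Cn)$ for a constant $C$ when $|u|\le n$.

Conversely, suppose that $p$ attains $f(n)$. Since $H(p_-)\le n^K$, we can choose $\eta$ with $n^K/2\le H(p_-)H(\eta)\le n^K$. Then (c) supplies a primitive $u\in\cC$ with $|u|\asymp n$ for which the fraction is $\asymp f(n)$. Thus $\CL(n)\simeq n^2+f(n)$.
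\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}(iii)]
Let $\psi$ be defined by $R$. For integer $x$, the number $R(x)$ is a root of a non-zero integer polynomial obtained by specialising one of the finitely many polynomials that define the graph of $R$. So $R(x)$ is polynomially bounded in $|x|$. Choose $D\ge3$ such that the point $(1:\lfloor|x|R(x)\rfloor)$ has height at most $n^D$ whenever $0<|x|\le n$ and $n\ge2$. Apply Lemma~\ref{l:quadrics}, with weights $1$ and $D$, to
$$Y=\big\{(x,(z_0:z_1))\ \big|\ z_0\ne0,\ |z_1/z_0|\le|x|R(x)\big\}.$$
Let $F_0$ be the $1\times1$ matrix given by the form $z_0(u)$ of degree $D$, and form $F$ as in Lemma~\ref{l:cut}.

By (a), $|(z_0(u),z_1(u))|\asymp|u|^D$ on $\cC$. So for primitive $u\in\cC$ we have $\rho(F(u))\le1$ and
$$|u|^{D-1}\tau(F(u))\ =\ \frac{|u|^{D-1}}{|z_0(u)|}\ \asymp\ \frac{1+|z_1/z_0|}{|u|}.$$
By (b) this is $\ll1+R(x)$ for a primitive $x$ with $|x|\ll|u|$. Conversely, given a primitive $x$, apply (c) with $n=\lfloor|x|\rfloor+1$ and $z_1/z_0=\lfloor|x|R(x)\rfloor$. This makes the displayed quantity $\gg R(x)$, with $|u|\asymp|x|$. By Lemma~\ref{l:cut} and Proposition~\ref{p:GF}, the group $G_F$ therefore satisfies
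$$n^2\psi(n)\ \preceq\ \CL(n)\ \preceq\ n^3+n^2\psi(n).$$
The conjugator length function of a direct product is equivalent to the sum of those of its factors. So it suffices to take the product of $G_F$ with the group that (ii) provides for $f$.
\end{proof}

\section{Algebraic exponents, logarithms and undecidability}\label{s:examples}

To use Theorem~\ref{t:char} we need to design height profiles. We cannot impose equations between heights, but the next lemma allows us to charge a penalty for violating them.

\begin{lemma}\label{l:min}
Let $\ell_1,\dots,\ell_s$ be rational linear combinations of $h(p_1),\dots,h(p_r)$. Let $f(n)$ be the maximum of $\exp(\min_j\ell_j)$ over the points $p$ allowed in \eqref{e:profile}. Then $1+f\simeq1+f'$ for some height profile $f'$.
\end{lemma}

\begin{proof}
Add an arbitrary point $\eta\in\PP^1$ as a coordinate. For a common denominator $q\ge1$ we can write $q(h(\eta)-\ell_j)=h(p_j')-h(p_j'')$, where $p_j'$ and $p_j''$ are tensor products of $\eta$ and the $p_i$. Add further coordinates $w_j=(v_j':v_j'')$, where $v_j'$ and $v_j''$ are any non-zero vectors representing $p_j'$ and $p_j''$. Then $h(w_j)\ge\max\{h(p_j'),h(p_j'')\}$, with equality up to $O(1)$ when both vectors are primitive. Therefore
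$$h(\eta)-\sum_j\big(h(w_j)-h(p_j'')\big)\ \le\ h(\eta)-\sum_j\max\{0,h(\eta)-\ell_j\}\ \le\ \min_j\ell_j .$$
If $\min_j\ell_j\ge0$, we get equality up to $O(1)$ by choosing $h(\eta)$ just below $\min_j\ell_j$. The left side is an integer combination of heights. It defines the required $f'$ once the new coordinates are given large enough weights.
\end{proof}

The elliptic curve $E\colon y^2+y=x^3-x$ has $E(\Q)$ infinite cyclic, generated by $P=(0,0)$; it is curve 37A1 of \cite{Cre}. The theory of canonical heights \cite[VIII.9]{Sil} gives a constant $\gamma>0$ with
$$h(x(aP))=\gamma a^2+O(1)\qquad(a\in\Z).$$
We represent integer variables $a_1,\dots,a_k$ by the points $a_iP\in E(\Q)$. We include as coordinates of $Y$ these points and the $x$-coordinates of $a_iP$, $a_iP+a_jP$ and $a_iP+P$. We also include an arbitrary $\nu\in\PP^1$ of weight $1$, and put $T=h(\nu)/\gamma$. Thus $\gamma T\le\log n$, and this bound is attained up to $O(1)$.

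Say that a quantity is \emph{expressible} if it differs by $O(1)$ from a rational linear combination of the logarithmic heights of coordinates of $Y$. Then $\gamma T$ is expressible. By polarisation, so is $\gamma\,q(a_1,\dots,a_k)$ for every rational polynomial $q$ of degree at most $2$. An \emph{objective} is an expressible quantity minus a non-negative rational combination of absolute values and positive parts $(\cdot)_+$ of expressible quantities. By Lemma~\ref{l:min} and Theorem~\ref{t:char}(ii), each objective $\Psi$ gives a nonsingular group with
\begin{equation}\label{e:obj}
\CL(n)\ \simeq\ n^2+\max\exp\Psi ,
\end{equation}
where the maximum is over the points allowed in \eqref{e:profile}. All coordinates other than $\nu$ are given large weights. Our upper bounds on $\Psi$ will not use these weights, and the points that give our lower bounds will have all logarithmic heights $\ll T+1$.

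We need one fact about quadratic forms. It is a weak form of a theorem of Hsia, Kitaoka and Kneser \cite{HKK}, and we include a direct proof.

\begin{lemma}\label{l:gram}
For each $d$ there is a $k$ such that every real positive semidefinite $d\times d$ matrix is within $O(1)$ of the Gram matrix of $d$ vectors in $\Z^k$.
\end{lemma}

\begin{proof}
Round the entries and add $cI$, for a large integer $c=c(d)$. This gives an integer symmetric matrix $B\ge(c-d)I$. It suffices to write its quadratic form as a sum of boundedly many squares of integer linear forms.

Pass to a Minkowski-reduced basis, in which the diagonal entries satisfy $c-d\le D_1\le\dots\le D_d$ and $\det B\gg\prod D_i$. Then $B-\delta\operatorname{diag}(D_i)$ is positive semidefinite for some $\delta=\delta(d)>0$. Write its form as a sum of $d$ squares of real linear forms; their $i$-th coefficients are at most $\sqrt{D_i}$ in absolute value. Round these linear forms to integer ones and subtract their squares from $B$. The remainder $B'$ has
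$$|B'_{jj}-\delta D_j|\le C\sqrt{D_j},\qquad|B'_{ij}|\le C\sqrt{D_j}\quad(i<j),$$
with $C=C(d)$. Fix an integer $L\ge1$ with $4dC^2<\delta L^2$. For each $i<j$, write $B'_{ij}=Lq+q'$ with $0\le q'<L$, and subtract $(Lx_i+qx_j)^2+(x_i+q'x_j)^2$. This clears the $(i,j)$ entry. It lowers the $i$-th diagonal entry by $L^2+1$, and the $j$-th by at most $2C^2D_j/L^2+L^2+2$. If $c$ is large, a diagonal form with non-negative integer coefficients remains, and Lagrange's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
We construct two objectives, which share only the variable $T$, and add them.

\emph{The power of $n$.} Let $\chi$ be the minimal polynomial of $\alpha$, of degree $d$. Choose a rational $\alpha'>\alpha$ such that $\chi$ has no root in $(\alpha,\alpha']$. For $0\le j<d$, let $m_j=b_jc_j+c_j'$, where $b_j,c_j,c_j'$ are integer variables. Let $\Lambda$ be the linear functional on $\R[t]/(\chi)$ with $\Lambda(t^j)=m_j$, and let
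$$A_{ij}=\Lambda\big((\alpha'-t)t^{i+j}\big)\qquad(0\le i,j<d).$$
These entries are rational linear combinations of the $m_j$. Let $\Gamma$ be the Gram matrix of $d$ variable vectors in $\Z^k$, with $k$ as in Lemma~\ref{l:gram}. For a large integer $K$, define the objective
$$\Psi_1\ =\ \gamma\Lambda(t)-K\gamma\Big(|\Lambda(1)-T|+\sum_{i,j}|A_{ij}-\Gamma_{ij}|\Big).$$

The ring $\R[t]/(\chi)$ is a product of copies of $\R$ and $\mathbb C$, and $(\alpha-t)/(\alpha'-t)$ is non-negative at every real root of $\chi$. So $\alpha-t=(\alpha'-t)\big(\sum_{i<d} s_it^i\big)^2$ in this ring, for some real vector $s$. As $\Gamma$ is positive semidefinite,
$$\alpha\Lambda(1)-\Lambda(t)\ =\ s^{\mathsf T}As\ \ge\ -|s|^2\sum_{i,j}|A_{ij}-\Gamma_{ij}| .$$
Taking $K\ge\alpha+|s|^2$, we get $\Psi_1\le\alpha\gamma T$ for all values of the variables.

For the reverse inequality take $m_j=\lfloor\alpha^jT\rfloor$. Then $A$ is within $O(1)$ of the positive semidefinite matrix $\big(T(\alpha'-\alpha)\alpha^{i+j}\big)$. By Lemma~\ref{l:gram} we can choose $\Gamma=A+O(1)$. This gives $\Psi_1=\alpha\gamma T-O(1)$, and all the integer variables can be taken $\ll\sqrt{T+1}$.

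\emph{The logarithm.} Take new integer variables $a,b,c$ with $a,b\ne0$, and a rational variable $\lambda$. Put $X=x(aP)$ and $X'=x(bP)$. Impose the semialgebraic conditions $|X|\le2$ and $X'\ne0$, and let $z=X/X'-\lambda$. Include $(1:\lambda)$, $(1:z)$ and $(1:z:zX)$ as coordinates of $Y$, and write $h(\lambda)$ for $h(1:\lambda)$.

Let $s$ be the denominator of $X$, so that $\log s=\gamma a^2+O(1)$. Let $s_1$ be the greatest common divisor of $s$ and the numerator of $z$. Clearing denominators shows that
$$\varepsilon\ :=\ h(1:z:zX)-h(1:z)\ =\ \log(s/s_1)+O(1).$$
By the theory of division polynomials \cite[Exercise~3.7]{Sil}, $x(a^2P)$ is a quotient of two integer polynomials in $X$. The numerator is monic of degree $a^2$, and the denominator has degree $a^2-1$ and leading coefficient $a^2$. Expanding in $1/X$, we see that if $b=a^2$ then
\begin{equation}\label{e:cong}
\operatorname{ord}_\ell(X/X'-a^2)\ \ge\ \operatorname{ord}_\ell(s)\qquad\text{for every prime }\ell\mid s .
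\end{equation}
Define
\begin{align*}
\Delta\ =\ &|b-a^2|+|c-ab|+|ac-b^2|+(c^2-T)_++(T-3^6c^2)_+\\
&+(h(\lambda)/\gamma-a)_++|\varepsilon|/\gamma,
\end{align*}
and consider the objective $\Psi_2=3\beta h(\lambda)-K'\gamma\Delta$. We claim that, for a large enough integer $K'$ and all values of the variables,
\begin{equation}\label{e:log}
\Psi_2\ \le\ \beta\log(T+2)+O(1).
\end{equation}

Let $a_0$ be a large constant. Suppose first that $|a|\le4\Delta+a_0$. Then $h(\lambda)\ll\Delta+1$, and $b$, $c$ and $T$ are polynomially bounded in $\Delta+1$. So $\log(T+2)\ll\Delta+1$, and \eqref{e:log} holds when $K'$ is large, whatever the sign of $\beta$.

Suppose instead that $|a|>4\Delta+a_0$. The identity
$$b(a^2-b)=a(ab-c)+(ac-b^2)$$
gives $|b||a^2-b|\le|a|\Delta\le a^2/4$, while $|b|\ge3a^2/4$. Hence $b=a^2$. It follows that $c=a^3+O(|a|)$ and $T\asymp a^6$. By \eqref{e:cong}, $s_1$ divides the numerator of $\lambda-a^2$. That numerator is at most $\exp O(|a|)$ in absolute value, because $h(\lambda)\ll|a|$. But $\log s_1\ge\gamma a^2-O(|a|)$. As $a_0$ is large, we must have $\lambda=a^2$. Thus $3h(\lambda)=\log(T+2)+O(1)$, and \eqref{e:log} follows.

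Conversely, for large $T$ choose an odd $a\ge3$ with $a^6\le T\le3^6a^6$, and put $b=\lambda=a^2$ and $c=a^3$. The odd multiples of $P$ lie on the bounded component of $E(\R)$, where $|x|\le2$. Also $X'\neq0$, because $bP\ne\pm P$. By \eqref{e:cong} we have $s_1=s$. So $\Delta=O(1)$, and equality holds in \eqref{e:log} up to $O(1)$. All the logarithmic heights involved are $\ll T$.

The maximum of $\Psi_1+\Psi_2$ subject to $\gamma T\le\log n$ is therefore $\alpha\log n+\beta\log\log n+O(1)$ for large $n$. The theorem now follows from \eqref{e:obj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
By the negative solution of Hilbert's tenth problem \cite{Mat}, it is undecidable whether a finite system of equations of the forms $w_i=1$, $w_i+w_j=w_k$ and $w_iw_j=w_k$ has an integer solution. Given such a system, impose its linear equations on the points $w_iP$ using the group law of $E$. Take further integer variables $y$, $b$ and $c_i$, and put
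$$\Delta\ =\ \Big|b-2\Big(1+y^2+\sum_iw_i^2\Big)\Big|+\sum_i|c_i-bw_i|+\sum|c_iw_j-c_k|,$$
where the last sum runs over the equations $w_iw_j=w_k$. Consider the objective $\Psi=2\gamma T+\gamma(y-\Delta)$.

For each of the multiplicative equations,
$$b(w_iw_j-w_k)=(bw_i-c_i)w_j+(c_iw_j-c_k)+(c_k-bw_k).$$
If $\Delta<y$, the right side has absolute value less than $y(|w_j|+1)$, whereas
$$b\ >\ 2(1+y^2+w_j^2)-y\ >\ y(|w_j|+1).$$
So $\Delta<y$ forces $w$ to solve the system. If there is no solution, then $\Psi\le2\log n$ and the group in \eqref{e:obj} has $\CL(n)\simeq n^2$. If there is a solution, we can take $\Delta=0$ with $y$ arbitrarily large, and each such choice is allowed for all large $n$. Then $n^{-2}\max\exp\Psi\to\infty$, so $\CL(n)\not\simeq n^2$.

The constructions in Lemma~\ref{l:min} and in Sections~\ref{s:groups} and~\ref{s:encode}, including the choice of constants, are effective. So a presentation of the group can be computed from the system.
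\end{proof}

\section{Lattices in a single Lie group}\label{s:lattices}

\begin{proof}[Proof of Theorem~\ref{t:lattices}]
For a prime $d\equiv5\pmod8$, the curve $E_d\colon dy^2=x^3-x$ has Mordell--Weil rank one \cite{Mon}. Let $P_d$ generate $E_d(\Q)$ modulo torsion. There is a constant $\gamma_d>0$ such that $h(x(aP_d+t))=\gamma_da^2+O(1)$ for all $a\in\Z$ and all torsion points $t$. Over $\Q(\sqrt d)$ the curve $E_d$ is isomorphic to $E_1$ by a map that preserves $x$. So $h(x(P_d))=\gamma_d+O(1)$ uniformly in $d$. As $x(P_d)$ determines $d$, we have $\gamma_d\to\infty$.

The map $(1:x:x^2:y)$ identifies $E_d$ with the intersection of the quadrics
$$Q_1=u_0u_2-u_1^2,\qquad Q_2=du_3^2-u_1u_2+u_0u_1 .$$
Form $F_d$ as in Lemma~\ref{l:cut}, from these quadrics and $F_0=(u_0^3\ \ u_2^3)$. On $\cC\smallsetminus0$ the coordinates $u_0$ and $u_2$ have no common zero, so $F_d(u)$ has rank $1$ for every real $u\ne0$. For primitive $u\in\cC$ we have $|u|\asymp H(x)^2$ and $\rho(F_d(u))\asymp H(x)^6$. By Proposition~\ref{p:GF}, the group $G_{F_d}$ has
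$$\CL(n)\ \simeq\ \max\big\{\exp(6\gamma_da^2)\ \big|\ a\in\Z,\ \exp(2\gamma_da^2)\le n\big\}.$$
(The right side is $n^{3-o(1)}$, so it absorbs the term $n^2$.)

Suppose that the function for $d$ is $\preceq$ the function for $d'$. Evaluating at $n=\lceil\exp(2\gamma_da^2)\rceil$, we find for each $a$ an integer $b$ with $\gamma_da^2-\gamma_{d'}b^2=O(1)$. So the distance from $a\sqrt{\gamma_d/\gamma_{d'}}$ to $\Z$ tends to $0$ as $a\to\infty$, and hence $\sqrt{\gamma_d/\gamma_{d'}}$ is an integer. Equivalent functions therefore have $\gamma_d=\gamma_{d'}$, and we obtain infinitely many equivalence classes.

It remains to choose the two diagonal forms in the construction of $G_{F_d}$ so that the real Mal'cev Lie algebra does not depend on $d$. That Lie algebra is $(V\oplus Z)\otimes\R$ with bracket $\omega$. It is determined by the real bilinear map $M$ together with the inner products on $X\otimes\R$ and on the dual of $Z\otimes\R$.

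Write $M_d$ for the map built from $F_d$, making the same choices in $\widetilde F_d$ for every $d$, including $d=1$. Let $\sigma$ multiply the coordinate $u_3$ by $\sqrt d$, and let $\sigma^*$ be the substitution $\xi_3\mapsto\sqrt d\,\xi_3$ on $Z\otimes\R$. Comparing columns shows that
$$\sigma^*M_1(\sigma u)\ =\ M_d(u)\,\Sigma$$
for a diagonal matrix $\Sigma$ whose entries are powers of $\sqrt d$. So for any $c>0$, the diagonal maps $c\sigma^{-1}$, $c^{-1}\Sigma$ and $\sigma^*$ carry $M_1$ to $M_d$. If $c$ is a large power of $d$, they carry the standard forms on $X$ and on the dual of $Z$ to diagonal forms with positive integer coefficients. We use these forms to construct $G_{F_d}$. Then every $G_{F_d}$ is a lattice in the real Mal'cev completion of $G_{F_1}$.
\end{proof}

\begin{thebibliography}{MMNV}

\bibitem[BR]{BR1} M.~R. Bridson and T.~R. Riley, \emph{Linear Diophantine equations and conjugator length in 2-step nilpotent groups}, arXiv:2506.01239.

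\bibitem[BRS]{BRS} M.~R. Bridson, T.~R. Riley and A.~W. Sale, \emph{Conjugator length in finitely presented groups}, arXiv:2607.20401.

\bibitem[Cre]{Cre} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[Cut]{Cut} S.~D. Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986), 149--156.

\bibitem[DV]{DV} J.~Der\'e and K.~Vandermeersch, \emph{Conjugator length in nilpotent groups}, arXiv:2609.14190.

\bibitem[GPV]{GPV} N.~Garcia-Fritz, H.~Pasten and X.~Vidaux, \emph{Effectivity for existence of rational points is undecidable}, arXiv:2311.01958.

\bibitem[GW]{GW} C.~Gillis and F.~Wagner, \emph{Conjugator length in finitely presented groups}, arXiv:2601.08053.

\bibitem[HKK]{HKK} J.~S. Hsia, Y.~Kitaoka and M.~Kneser, \emph{Representations of positive definite quadratic forms}, J. Reine Angew. Math. 301 (1978), 132--141.

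\bibitem[JOR]{JOR} R.~Ji, C.~Ogle and B.~Ramsey, \emph{Relatively hyperbolic groups, rapid decay algebras and a generalization of the Bass conjecture}, J. Noncommut. Geom. 4 (2010), 83--124.

\bibitem[Kap]{Kap} A.~Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. 258 (1980), 147--153.

\bibitem[MMNV]{MMNV} J.~Macdonald, A.~Myasnikov, A.~Nikolaev and S.~Vassileva, \emph{Logspace and compressed-word computations in nilpotent groups}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[Mat]{Mat} Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Mon]{Mon} P.~Monsky, \emph{Mock Heegner points and congruent numbers}, Math. Z. 204 (1990), 45--67.

\bibitem[Poo]{Poo} B.~Poonen, \emph{Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers}, Lecture Notes in Comput. Sci. 2369, Springer, 2002, 33--42.

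\bibitem[Sil]{Sil} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
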